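\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbf{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}

\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[stat]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the spatial growth law for\\
the parabolic Anderson model with Riesz noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve $\partial_t u=(\varkappa/2)\Delta u+u\dot F$ on $\R^d$, where the
Gaussian noise $\dot F$ is white in time and has spatial correlation proportional
to $\|x\|^{-\alpha}$, with $0<\alpha<d\wedge2$. Conus, Joseph, Khoshnevisan and
Shiu proved that, at a fixed time, the peaks of $\log u$ within distance $R$ of
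the origin have height of order $(\log R)^\psi/\varkappa^{2\psi-1}$, where
$\psi=2/(4-\alpha)$. We give a short proof of their theorem. The lower bound comes
from one application of It\^o's formula and one of Chebyshev's inequality. It
requires no localization, no moment formula, and no one-point lower bound.
\end{abstract}

\section{Introduction}

The subject of this note is the parabolic Anderson model,
\begin{equation}\tag{PAM}
	\frac{\partial}{\partial t}u_t(x)=\frac{\varkappa}{2}(\Delta u_t)(x)
	+u_t(x)\dot F_t(x)\qquad(t>0,\ x\in\R^d),
\end{equation}
with viscosity $\varkappa>0$ and a centered Gaussian noise that satisfies
\[
	\textnormal{Cov}\big(\dot F_t(x)\,,\dot F_s(y)\big)=\delta_0(t-s)f(x-y).
\]
The initial function is nonrandom and measurable, and
\begin{equation}\label{eq:u0}
	0<\underline u_0:=\inf u_0\le\sup u_0=:\overline u_0<\infty.
\end{equation}
We fix $t>0$ and ask how fast $u_t^*(R):=\sup_{\|x\|\le R}u_t(x)$ grows with $R$.

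Conus, Joseph, Khoshnevisan and Shiu \cite[Theorem 2.6]{CJKS} answered this for
Riesz kernels $f(x)\propto\|x\|^{-\alpha}$. The order of $\log u_t^*(R)$ is
$(\log R)^\psi/\varkappa^{2\psi-1}$, where $\psi:=2/(4-\alpha)$. The difficult half
is the lower bound, and their proof of it has three parts:
\begin{enumerate}
\item[1.] A Feynman--Kac formula for moments and a Brownian small-ball estimate
	bound $\E(u_t(x)^k)$ from below;
\item[2.] The Paley--Zygmund inequality turns this into a lower bound for the tail
	of $u_t(x)$ at one point; and
\item[3.] The values of $u_t$ at distant points are approximated by independent
	random variables. For this ``localization,'' the noise is coupled with noises of
	finite range, the equation is truncated, and the solution is replaced by a
	Picard iterate. Each of these errors has to be estimated.
\end{enumerate}

Chen \cite{Chen} later found the exact value of the limit, and Foondun and Nualart
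\cite{FN} treated nonlinear and fractional equations with explicit dependence on
$t$. Both keep the third step. For related one-dimensional models, Pu \cite{Pu} and
Hong \cite{Hong} replace that step by association and covariance estimates. This
route still needs a one-point tail estimate as input.

Our aim is to remove all three steps. We cut a large cube into small cubes, let
$X^i_s$ be a weighted average of $u_s$ over the $i$th one, and observe that:
\begin{enumerate}
\item[$1'$.] If the cubes are small enough, then the drift of $(X^i_s)^k$ is at
	least a large multiple of $(X^i_s)^k$, path by path; and
\item[$2'$.] Averaging over $i$ preserves this inequality and makes the martingale
	part negligible, because $f$ decays at infinity.
\end{enumerate}
So the average of the $(X^i_t)^k$ is large with high probability, and then so is
the maximum of $u_t$.

Both observations have precedents. Testing a nonnegative solution against a
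function $\phi\ge0$ with $\Delta\phi\ge-\lambda\phi$ is Kaplan's method for blowup
\cite{Kaplan}. Chow \cite{Chow} combined it with It\^o's formula and a lower bound
on the noise covariance to prove explosion of moments. A similar bound on the
quadratic variation of the total mass is used in \cite{KKMS}. The variance bound in
$2'$ is an elementary relative of the Poincar\'e inequalities for spatial averages
in \cite{CKNP}, which rest on Malliavin calculus. The size of our cubes, and the
comparison of the exponents $k$ and $2k$, mirror steps 1 and 2 of \cite{CJKS}. What
appears to be new is the use of $1'$ and $2'$ together to bound the maximum
directly. For the upper bound we give a compact version of the usual argument
\cite{FK,CJKS}.

We end this section with notation. Write $\|Y\|_k:=(\E|Y|^k)^{1/k}$, let
$p_s(x):=(2\pi\varkappa s)^{-d/2}\exp\{-\|x\|^2/(2\varkappa s)\}$, and define the
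energy of $g:\R^d\to\R$ as
\[
	I(g):=\iint|g(y)g(z)|\,f(y-z)\,\d y\,\d z.
\]
The letter $C$ denotes finite constants that depend only on $(d\,,f)$, and $K$
denotes constants that may also depend on $(t\,,\varkappa)$. Both can change from
line to line. We use the Burkholder--Davis--Gundy inequality with the constant of
Carlen and Kr\'ee \cite{CK}: For a continuous $L^2(\P)$ martingale $M$ with
$M_0=0$, and real $k\ge2$,
\begin{equation}\tag{BDG}
	\|M_t\|_k^2\le4k\,\|\langle M\rangle_t\|_{k/2}.
\end{equation}

\section{Main results}

Stochastic integrals are those of Walsh \cite{Walsh} and Dalang \cite{Dalang}. If
$Z$ is predictable and $\E\int_0^tI(Z_r)\,\d r<\infty$, then
$M_s:=\int_{(0,s)\times\R^d}Z_r(y)\,F(\d r\,\d y)$ is a continuous $L^2(\P)$
martingale on $[0\,,t]$, and
\begin{equation}\label{eq:QV}
	\d\langle M\rangle_s=\left(\iint Z_s(y)Z_s(z)f(y-z)\,\d y\,\d z\right)\d s.
\end{equation}
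The meaning of (PAM) is the integral equation
\begin{equation}\label{eq:mild}
	u_t(x)=(p_t*u_0)(x)+\int_{(0,t)\times\R^d}p_{t-s}(y-x)u_s(y)\,F(\d s\,\d y).
\end{equation}
About $u$ we quote only the basic facts that give the theorems a meaning. For every
$f$ considered below, \eqref{eq:mild} has a unique predictable solution such that
$\sup_{s\le t}\sup_x\|u_s(x)\|_k<\infty$ for all $t$ and $k$ \cite{Dalang,CH}. This
solution has a version that is continuous and nonnegative on
$(0\,,\infty)\times\R^d$ \cite{CH}, and we work with that version.

We also use the weak form of \eqref{eq:mild}: For $\phi\in C^2_c(\R^d)$ and $s\ge0$,
\begin{equation}\label{eq:weak}
	\int u_s\phi=\int u_0\phi+\frac\varkappa2\int_0^s\d r\int u_r\Delta\phi
	+\int_{(0,s)\times\R^d}\phi(y)u_r(y)\,F(\d r\,\d y).
\end{equation}
This is the usual consequence of the stochastic Fubini theorem
\cite[Theorem 2.6]{Walsh}. One integrates \eqref{eq:mild} against $\phi$ and
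against $\Delta\phi$, and compares the results by means of the identity
$(\varkappa/2)\int_0^s(p_r*\Delta\phi)\,\d r=p_s*\phi-\phi$.

\begin{theorem}\label{th:Riesz}
	Let $f(x)=c_0\|x\|^{-\alpha}$ with $c_0>0$ and $\alpha\in(0\,,d\wedge2)$, and
	set $\psi:=2/(4-\alpha)$. There are constants
	$\underline B,\overline B\in(0\,,\infty)$, depending only on
	$(d\,,\alpha\,,c_0)$, such that for all $t,\varkappa>0$ and all $u_0$ as in
	\eqref{eq:u0}, almost surely,
	\begin{equation}\label{eq:main}
		\frac{\underline B\,t^{1-\psi}}{\varkappa^{2\psi-1}}
		\le\liminf_{R\to\infty}\frac{\log u_t^*(R)}{(\log R)^\psi}
		\le\limsup_{R\to\infty}\frac{\log u_t^*(R)}{(\log R)^\psi}
		\le\frac{\overline B\,t^{1-\psi}}{\varkappa^{2\psi-1}},
	\end{equation}
	and
	\begin{equation}\label{eq:main:x}
		\frac{\underline B\,t^{1-\psi}}{\varkappa^{2\psi-1}}
		\le\limsup_{\|x\|\to\infty}\frac{\log u_t(x)}{(\log\|x\|)^\psi}
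		\le\frac{\overline B\,t^{1-\psi}}{\varkappa^{2\psi-1}}.
	\end{equation}
\end{theorem}

Since $2\psi-1=\alpha/(4-\alpha)$, assertion \eqref{eq:main:x} is
\cite[Theorem 2.6]{CJKS}, with the dependence on $t$ made explicit as in \cite{FN}.
The same proof covers bounded correlations, which play the role of $\alpha=0$.

\begin{theorem}\label{th:bdd}
	Let $f$ be nonnegative, continuous and positive definite, with $f(0)>0$.
	Suppose that $f(x)=O(\|x\|^{-b})$ as $\|x\|\to\infty$, for some
	$b\in(0\,,d)$. Then \eqref{eq:main} and \eqref{eq:main:x} hold with
	$\psi=1/2$ and with constants that depend only on $(d\,,f(0)\,,b)$.
\end{theorem}

\begin{remark}
	Theorem \ref{th:bdd} contains \cite[Theorem 2.5]{CJKS}, the other theorem of
	that paper on (PAM), including its uniformity in $\varkappa$. There
	$f(x)=\int h(y)h(y-x)\,\d y$ for a nonzero $h\ge0$ in $L^2(\R^d)$ with
	$\int_{\|y\|>r}h^2=O(r^{-a})$. One of $\|y\|$ and $\|y-x\|$ is at least
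	$\|x\|/2$, so $f(x)=O(\|x\|^{-a/2})$ by the Cauchy--Schwarz inequality.\qed
\end{remark}

The exponents come from a single balance. On a cube of side $\ell$, the $k$th power
of the local mass gains from the noise at a rate of order $k^2\ell^{-\alpha}$, and
loses by diffusion at a rate of order $k\varkappa\ell^{-2}$. These rates agree when
$\ell=(\varkappa/k)^{1/(2-\alpha)}$. Their common value is then $k\gamma(k)$, where
\begin{equation}\label{eq:gamma}
	\gamma(k):=k^{2/(2-\alpha)}\varkappa^{-\alpha/(2-\alpha)}.
\end{equation}
We will see that $\log u_t^*(R)$ has order $t\gamma(k)$ when $tk\gamma(k)$ is a
small multiple of $\log R$.

\section{Moment and tail estimates}\label{sec:est}

In this section $f$ is the Riesz kernel of Theorem \ref{th:Riesz}, the time $t>0$
is fixed, and $k\ge2$ is a real number.

\subsection{An upper bound for moments}

Suppose that $Z$ is predictable and $\|Z_s(y)\|_k\le g_s(y)$ for a nonrandom $g$.
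Then (BDG), \eqref{eq:QV}, and the inequalities of Minkowski and Cauchy--Schwarz
give
\begin{equation}\label{eq:SI}
	\left\|\int_{(0,t)\times\R^d}Z_s(y)\,F(\d s\,\d y)\right\|_k^2
	\le4k\int_0^tI(g_s)\,\d s.
\end{equation}
The following lemma bounds every energy that we will meet.

\begin{lemma}\label{lem:energy}
	If $\int|g|\le2$ and $|g|\le r^{-d}$ for some $r>0$, then
	$I(g)\le Cr^{-\alpha}\int|g|$.
\end{lemma}

\begin{proof}
	Since $\alpha<d$, we have for every $y$,
	\[
		\int|g(z)|f(y-z)\,\d z\le r^{-d}\int_{\|w\|\le r}f(w)\,\d w
		+2c_0r^{-\alpha}\le Cr^{-\alpha}.
	\]
	Multiply by $|g(y)|$ and integrate.
\end{proof}

\begin{lemma}\label{lem:moment}
	There is a constant $A=A(d\,,f)\in(0\,,\infty)$ such that
	\[
		\sup_{s\le t}\sup_{x\in\R^d}\|u_s(x)\|_k\le
		\mu(k):=2\overline u_0\,\e^{At\gamma(k)}.
	\]
\end{lemma}

\begin{proof}
	For $\beta>0$, the quantity
	$\mathcal M:=\sup_{s\le t}\sup_x\e^{-\beta s}\|u_s(x)\|_k$ is finite. Lemma
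	\ref{lem:energy} gives $I(p_s)\le C(\varkappa s)^{-\alpha/2}$. Hence, by
	\eqref{eq:mild} and \eqref{eq:SI},
	\[
		\mathcal M\le\overline u_0+C\mathcal M\left(k\int_0^\infty
		\frac{\e^{-2\beta s}\,\d s}{(\varkappa s)^{\alpha/2}}\right)^{1/2}
		\le\overline u_0+C\mathcal M
		\left(\frac{\gamma(k)}{\beta}\right)^{(2-\alpha)/4}.
	\]
	Take $\beta:=A\gamma(k)$, with $A$ so large that the last term is at most
	$\mathcal M/2$.
\end{proof}

\subsection{An upper bound for the maximum}

\begin{proposition}\label{pr:upper}
	Let $\eta:=(2-\alpha)/4$. For all $k\ge2d/\eta$ and $R\ge1$,
	\[
		\P\left\{u_t^*(R)>K\sqrt k\,R^{d/k}\mu(k)\right\}\le\e^{-k}.
	\]
\end{proposition}

\begin{proof}
	Suppose $\|x-x'\|\le\sqrt d$, and let $g_s:=p_s(\cdot-x)-p_s(\cdot-x')$.
	Because $\int\|\nabla p_s\|\le C/\sqrt{\varkappa s}$ and $0<2\eta\le1$,
	\[
		\int|g_s|\le2\wedge\frac{C\|x-x'\|}{\sqrt{\varkappa s}}
		\le\frac{C\|x-x'\|^{2\eta}}{(\varkappa s)^\eta}.
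	\]
	Also $|g_s|\le(\varkappa s)^{-d/2}$. As $\alpha/2+\eta=1-\eta$, Lemma
	\ref{lem:energy} gives $I(g_s)\le C\|x-x'\|^{2\eta}(\varkappa s)^{\eta-1}$,
	which is integrable on $(0\,,t)$. By \eqref{eq:mild}, \eqref{eq:SI} and Lemma
	\ref{lem:moment},
	\begin{align*}
		\|u_t(x)-u_t(x')\|_k&\le\overline u_0\int|g_t|
		+\mu(k)\left(4k\int_0^tI(g_s)\,\d s\right)^{1/2}\\
		&\le K\sqrt k\,\mu(k)\|x-x'\|^\eta.
	\end{align*}

	Now we chain. Let $x^{(j)}:=2^{-j}\lfloor2^jx\rfloor$, coordinatewise. By
	continuity,
	\[
		u_t(x)=u_t(x^{(0)})+\sum_{j\ge1}\big[u_t(x^{(j)})-u_t(x^{(j-1)})\big].
	\]
	The point $x^{(j)}$ determines $x^{(j-1)}$ and lies within $2^{-j}\sqrt d$ of
	it. It takes at most $(2^{j+2}R)^d$ values as $x$ ranges over $\|x\|\le R$.
	Since $\|\max_{i\le n}|Y_i|\,\|_k\le n^{1/k}\max_{i\le n}\|Y_i\|_k$ and
	$d/k\le\eta/2$,
	\[
		\|u_t^*(R)\|_k\le K\sqrt k\,\mu(k)\sum_{j\ge0}(2^{j+2}R)^{d/k}2^{-j\eta}
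		\le K\sqrt k\,R^{d/k}\mu(k).
	\]
	Markov's inequality gives the result, with $\e K$ in place of $K$.
\end{proof}

\subsection{A lower bound for the maximum}

The next proposition takes the place of steps 1--3 of the Introduction.

\begin{proposition}\label{pr:lower}
	There are constants $c=c(d\,,f)>0$ and $k_0=k_0(d\,,f\,,\varkappa)\ge2$ such
	that, for all $k\ge k_0$ and $R\ge1$,
	\[
		\P\left\{u_t^*(R)<\tfrac12\underline u_0\,\e^{ct\gamma(k)}\right\}
		\le Ctk^2\left(\frac{\mu(2k)}{\underline u_0}\right)^{2k}R^{-\alpha}.
	\]
\end{proposition}

\begin{proof}
	Let $\phi(y):=(3\pi/4)^d\prod_{j=1}^d\sin^3(\pi y_j)$ on $[0\,,1]^d$, and
	$\phi:=0$ elsewhere. This is a $C^2$ probability density. Since
	$(\sin^3)''=6\sin\cos^2-3\sin^3$ and $3\pi^2<30$, we have
	$\Delta\phi\ge-30d\,\phi$. Set
	\[
		\ell:=L(\varkappa/k)^{1/(2-\alpha)}\qquad\text{and}\qquad
		m:=\lfloor R/(\ell\sqrt d)\rfloor,
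	\]
	where $L=L(d\,,f)$ is chosen below. We take $k_0$ so large that
	$\ell\sqrt d\le1$, and hence $m\ge1$. For $i\in\{0\,,\ldots,m-1\}^d$ define
	\[
		\phi_i(y):=\ell^{-d}\phi(\ell^{-1}y-i),\qquad X^i_s:=\int u_s\phi_i.
	\]
	The $\phi_i$ are probability densities carried by nonoverlapping cubes of side
	$\ell$, all contained in the ball $\|y\|\le R$. In particular,
	\begin{equation}\label{eq:X}
		X^i_s\ge0,\qquad X^i_0\ge\underline u_0,\qquad X^i_t\le u_t^*(R).
	\end{equation}

	We first bound the drift of $(X^i)^k$. By \eqref{eq:weak}, $X^i$ is a
	continuous semimartingale with martingale part
	$M^i_s:=\int_{(0,s)\times\R^d}\phi_i(y)u_r(y)\,F(\d r\,\d y)$. Because $u\ge0$,
	its drift satisfies
	\[
		\frac\varkappa2\int u_s\Delta\phi_i\ge-\frac{15d\varkappa}{\ell^2}X^i_s.
	\]
	Two points in the support of $\phi_i$ are at most $\ell\sqrt d$ apart. So
	\eqref{eq:QV} and $u\ge0$ give
	\[
		\d\langle M^i\rangle_s\ge q\,(X^i_s)^2\,\d s,\qquad\text{where}\quad
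		q:=\inf_{\|w\|\le\ell\sqrt d}f(w).
	\]
	It\^o's formula and the bound $k(k-1)/2\ge k^2/4$ therefore yield
	\begin{equation}\label{eq:Ito}
		\d(X^i_s)^k\ge k\left[\frac{kq}{4}-\frac{15d\varkappa}{\ell^2}\right]
		(X^i_s)^k\,\d s+k(X^i_s)^{k-1}\,\d M^i_s,
	\end{equation}
	in the sense that the two sides differ by the differential of a nondecreasing
	process. Here $q=c_0(\ell\sqrt d)^{-\alpha}$, while
	$k\ell^{-\alpha}=L^{-\alpha}\gamma(k)$ and
	$\varkappa\ell^{-2}=L^{-2}\gamma(k)$. Thus the square bracket equals
	$c\gamma(k)$, where
	\[
		c:=\tfrac14c_0d^{-\alpha/2}L^{-\alpha}-15dL^{-2}.
	\]
	Since $\alpha<2$, we can fix $L$ so large that $c>0$.

	Put $\rho:=ck\gamma(k)$. By \eqref{eq:Ito},
	$\d[\e^{-\rho s}(X^i_s)^k]\ge k\e^{-\rho s}(X^i_s)^{k-1}\,\d M^i_s$. We
	integrate over $[0\,,t]$, average over $i$, and use \eqref{eq:X} to obtain
	\begin{equation}\label{eq:key}
		\e^{-\rho t}\,[u_t^*(R)]^k\ge\underline u_0^k+N\qquad\text{a.s.},
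	\end{equation}
	where $N:=\int_{(0,t)\times\R^d}Z_s(y)\,F(\d s\,\d y)$ and
	\[
		Z_s(y):=k\e^{-\rho s}m^{-d}\sum_i(X^i_s)^{k-1}u_s(y)\phi_i(y).
	\]

	It remains to show that $N$ is small. Lemma \ref{lem:moment} and Minkowski's
	inequality give $\|X^i_s\|_{2k}\le\mu(2k)$. By H\"older's inequality,
	\[
		\|(X^i_s)^{k-1}u_s(y)\|_2\le\|X^i_s\|_{2k}^{k-1}\|u_s(y)\|_{2k}
		\le\mu(2k)^k.
	\]
	Hence $\|Z_s(y)\|_2\le k\mu(2k)^k\Phi(y)$, where $\Phi:=m^{-d}\sum_i\phi_i$ is
	a probability density. The cubes do not overlap and $m\ell\ge R/(2\sqrt d)$,
	so $\Phi\le(3/(m\ell))^d\le(6\sqrt d/R)^d$. Now \eqref{eq:SI}, with exponent
	$2$, and Lemma \ref{lem:energy} give
	\begin{equation}\label{eq:N}
		\E(N^2)\le8tk^2\mu(2k)^{2k}I(\Phi)\le Ctk^2\mu(2k)^{2k}R^{-\alpha}.
	\end{equation}
	If $u_t^*(R)<\frac12\underline u_0\e^{ct\gamma(k)}$, then \eqref{eq:key} forces
	$N<-\frac12\underline u_0^k$. Chebyshev's inequality and \eqref{eq:N} complete
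	the proof.
\end{proof}

\section{Proof of Theorem \ref{th:Riesz}}\label{sec:proof}

By \eqref{eq:gamma},
\[
	\mu(2k)^{2k}=(2\overline u_0)^{2k}\e^{Dtk\gamma(k)},\qquad\text{where}\quad
	D:=2^{(4-\alpha)/(2-\alpha)}A.
\]
Let $\delta:=\alpha/(2D)$. For large integers $n$ we apply Propositions
\ref{pr:upper} and \ref{pr:lower} with $R=\e^n$ and with the solution $k=k_n$ of
$tk\gamma(k)=\delta n$. Explicitly,
\[
	k_n=\left(\frac{\delta n}{t}\right)^{1-\psi}\varkappa^{2\psi-1}
	\qquad\text{and}\qquad
	H_n:=t\gamma(k_n)=\frac{\delta n}{k_n}
	=\frac{(\delta n)^\psi\,t^{1-\psi}}{\varkappa^{2\psi-1}}.
\]
The two probabilities are at most
\[
	\e^{-k_n}\qquad\text{and}\qquad
	Ctk_n^2\,(2\overline u_0/\underline u_0)^{2k_n}\,\e^{-\alpha n/2}.
\]
Both are summable, because $k_n$ is a constant multiple of $n^{1-\psi}$ and
$0<\psi<1$. Note also that $R^{d/k_n}=\exp(dH_n/\delta)$. By the Borel--Cantelli
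lemma, almost surely, for all large $n$,
\[
	cH_n-O(1)\le\log u_t^*(\e^n)\le(A+d/\delta)H_n+O(\log n).
\]
Since $u_t^*$ is nondecreasing and $H_{n+1}/H_n\to1$, this proves \eqref{eq:main}
with
\[
	\underline B:=c\,\delta^\psi\qquad\text{and}\qquad
	\overline B:=(A+d/\delta)\,\delta^\psi.
\]

The upper bound in \eqref{eq:main:x} follows from $u_t(x)\le u_t^*(\|x\|)$. For the
lower bound, let $x_R$ maximize $u_t$ on the ball $\|x\|\le R$. Since $u_t$ is
continuous and $u_t(x_R)\to\infty$, we have $\|x_R\|\to\infty$. For large $R$,
\[
	\frac{\log u_t(x_R)}{(\log\|x_R\|)^\psi}\ge\frac{\log u_t^*(R)}{(\log R)^\psi},
\]
and \eqref{eq:main} applies.\qed

\section{Proof of Theorem \ref{th:bdd}}

Read Section \ref{sec:est} with $\alpha=0$, so that $\gamma(k)=k$ and $\eta=1/2$.
Lemma \ref{lem:energy} holds with $C=2f(0)$, because $f\le f(0)$. Lemma
\ref{lem:moment} and Proposition \ref{pr:upper} follow as before, and $A$ depends
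only on $f(0)$.

The proof of Proposition \ref{pr:lower} needs two changes. First, use the
continuity of $f$ to fix $\ell\in(0\,,1/\sqrt d]$, independently of $k$, such that
$q\ge f(0)/2$. For all large $k$, the square bracket in \eqref{eq:Ito} is then at
least $ck$, where $c:=f(0)/16$. Second, $f(x)\le C\|x\|^{-b}$ for all $x$. Lemma
\ref{lem:energy}, applied to this majorant, gives $I(\Phi)\le CR^{-b}$ in
\eqref{eq:N}. Thus Proposition \ref{pr:lower} holds with $R^{-b}$ in place of
$R^{-\alpha}$.

Section \ref{sec:proof} now applies with $\psi=1/2$, $D=4A$ and $\delta:=b/(2D)$,
and with $\e^{-bn/2}$ in place of $\e^{-\alpha n/2}$.\qed

\begin{small}
\begin{thebibliography}{99}

\bibitem{CK} E. Carlen and P. Kr\'ee, $L^p$ estimates on iterated stochastic
integrals, \emph{Ann. Probab.} \textbf{19} (1991), 354--368.

\bibitem{CH} L. Chen and J. Huang, Comparison principle for stochastic heat
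equation on $\R^d$, \emph{Ann. Probab.} \textbf{47} (2019), 989--1035.

\bibitem{CKNP} L. Chen, D. Khoshnevisan, D. Nualart and F. Pu, Spatial ergodicity
for SPDEs via Poincar\'e-type inequalities, \emph{Electron. J. Probab.}
\textbf{26} (2021); arXiv:1907.11553.

\bibitem{Chen} X. Chen, Spatial asymptotics for the parabolic Anderson models with
generalized time--space Gaussian noise, \emph{Ann. Probab.} \textbf{44} (2016),
1535--1598.

\bibitem{Chow} P.-L. Chow, Explosive solutions of stochastic reaction--diffusion
equations in mean $L^p$-norm, \emph{J. Differential Equations} \textbf{250} (2011),
2567--2580.

\bibitem{CJKS} D. Conus, M. Joseph, D. Khoshnevisan and S.-Y. Shiu, On the chaotic
character of the stochastic heat equation, II, \emph{Probab. Theory Related Fields}
\textbf{156} (2013), 483--533; arXiv:1111.4728.

\bibitem{Dalang} R. C. Dalang, Extending the martingale measure stochastic integral
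with applications to spatially homogeneous s.p.d.e.'s, \emph{Electron. J. Probab.}
\textbf{4} (1999), no.~6.

\bibitem{FK} M. Foondun and D. Khoshnevisan, On the stochastic heat equation with
spatially-colored random forcing, \emph{Trans. Amer. Math. Soc.} \textbf{365}
(2013), 409--458.

\bibitem{FN} M. Foondun and E. Nualart, Spatial asymptotics and strong comparison
principle for some fractional stochastic heat equations, arXiv:1810.04949.

\bibitem{Hong} J. Hong, Spatial extremes and high peaks of one-dimensional
super-Brownian motion, arXiv:2612.33884.

\bibitem{Kaplan} S. Kaplan, On the growth of solutions of quasi-linear parabolic
equations, \emph{Comm. Pure Appl. Math.} \textbf{16} (1963), 305--330.

\bibitem{KKMS} D. Khoshnevisan, K. Kim, C. Mueller and S.-Y. Shiu, Dissipation in
parabolic SPDEs, arXiv:1808.06877.

\bibitem{Pu} F. Pu, Lower bound on spatial asymptotic of parabolic Anderson model
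with narrow wedge initial condition, arXiv:2311.14243.

\bibitem{Walsh} J. B. Walsh, An introduction to stochastic partial differential
equations, in \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIV},
Lecture Notes in Math. \textbf{1180}, Springer, 1986, 265--439.

\end{thebibliography}
\end{small}

\end{document}
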